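# Exact adaptive rates and a sampling barrier for sparse varying coefficient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate, up to constants, in the sparse heterogeneous varying coefficient model of Klopp and Pensky. An estimator based on convex programming attains it without knowing the sparsity or the smoothness of any component, including spatially inhomogeneous ones. Its sample size requirement is linear in the number of active covariates. When this requirement fails, the minimax risk contains an additional term that does not depend on the noise. For wavelet bases we determine that term up to logarithms, and it produces a phase transition in the number of active covariates.

## 1. Setting and previous results

We observe $n\ge3$ independent copies of $(W,t,Y)$, where
$$Y=W^\top f(t)+\sigma\xi .$$
Here $W\in\mathbb R^p$, and $t\in[0,1]$ has a density. The noise is independent of $(W,t)$ and satisfies $\mathbb Ee^{x\xi}\le e^{x^2/2}$ for all real $x$. The level $\sigma>0$ is known, and $\varepsilon=\sigma/\sqrt n$. We write $\|\cdot\|$ for the $L_2[0,1]$ norm of scalar or vector functions, $|\cdot|$ for the Euclidean norm, and $\|y\|_n=|y|/\sqrt n$ for $y\in\mathbb R^n$.

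**The class.** As in [KP], $(\phi_l)_{l\ge0}$ is an orthonormal basis with $\phi_0=1$ and $\sum_{l<d}\phi_l(t)^2\le C_\phi^2d$ for all $d,t$. For $1\le\nu<\infty$, put $r'=r+\frac12-\frac1\nu$, $r^*=\min(r,r')$ and
$$\mathcal B(r,\nu,R)=\Big\{\sum_l a_l\phi_l:\ \sum_l|a_l|^\nu(l+1)^{\nu r'}\le R^\nu\Big\}.$$
The class $\mathcal F$ consists of the functions $f$ with $k=s+s_0\ge1$ active components at unknown positions, all other components being zero. For $j\le s$, the $j$th active component lies in $\mathcal B(r_j,\nu_j,R_j)$. For $s<j\le k$, it is a constant in $[-R_j,R_j]$. We assume only that $r_j^*\ge r_0$ for some $r_0>0$.

Let $\mathcal R=\inf_{\tilde f}\sup_{f\in\mathcal F}\mathbb E\|\tilde f-f\|^2$. Define
$$m_j(\tau)=(R_j/\tau)^{2/(2r_j+1)},\qquad m_j=m_j(\varepsilon),$$
$$\Psi=\varepsilon^2\Big(k\log\frac{ep}k+\sum_{j\le s}m_j\Big)
=\frac{\sigma^2k}{n}\log\frac{ep}{k}+\sum_{j\le s}R_j^{\frac2{2r_j+1}}\Big(\frac{\sigma^2}n\Big)^{\frac{2r_j}{2r_j+1}}.$$

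**Previous results.** For fixed $\sigma$, fixed radii and a well-conditioned design, Klopp and Pensky [KP, Theorems 1 and 2] give a lower bound of order $\varepsilon^2(s_0+\sum_jm_j)$ and an adaptive upper bound of order
$$\varepsilon^2k\log p+\varepsilon^2\sum_{j\le s}m_j\,(\log n)^{\frac{(2-\nu_j)_+}{\nu_j(2r_j+1)}}\Big(\frac{\log p}{\log n}\Big)^{\frac{2r_j}{2r_j+1}}.\tag{1}$$
The upper bound requires
$$\min_jr_j^*\ge2,\qquad \log n\lesssim\log p,\qquad kU^2\log(np)\lesssim\sqrt n.\tag{2}$$
Here $U$ bounds, with high probability, the Euclidean norm of $k$ coordinates of $W$. For Gaussian or Rademacher covariates $U^2\gtrsim k$, so (2) forces $k\lesssim n^{1/4}$.

For Hölder classes of smoothness at most one and $k=O(\log n)$, Ghosh, Bhogale and Deshpande [GBD] give a lower bound of the form $\Psi$ in empirical norm. Their adaptive upper bound loses a factor $\log n$.

Related results concern other models. In sparse additive regression, rates of this type are known when the smoothness is given [RWY, TZ]. Abramovich and Lahav [AL] attain them adaptively for Sobolev classes on a full lattice, where the problem reduces to a sequence model, and they indicate an extension to Besov classes. Slope and sparse group Slope give sharp rates in sparse and doubly sparse linear regression [BLT, LZY].

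## 2. Results

Fix $\eta\in(0,1/3)$, $K\ge1$, $\aleph\in\mathbb N\cup\{\infty\}$ and $0<\kappa\le1\le\omega$. Put $W^\circ=W\mathbf 1\{|W|_\infty\le K\}$. We assume:

* **(D1)** $\mathbb E[W_j^2v(t)^2]\le\|v\|^2$ for all $j$ and $v$. Also, $\mathbb E(W^\top u(t))^2\le\omega\|u\|^2$ if $u$ has at most $k$ nonzero components.
* **(D2)** $\mathbb P(|W|_\infty>K)\le\eta/n$.
* **(D3)** $\mathbb E(W^{\circ\top}u(t))^2\ge\kappa\|u\|^2$ if $u$ has at most $\aleph$ nonzero components.

The first inequality in (D1) is a normalization. These assumptions correspond to (A2) and (A5) of [KP], but $W$ and $t$ may be dependent.

For example, let $t$ be uniform and independent of $W$. Independent Rademacher covariates allow $K=\kappa=\omega=1$. Standard Gaussian covariates allow $K^2=2\log(2np/\eta)$, $\kappa=1/3$ and $\omega=1$. In both cases $\aleph=\infty$.

With $c_0=1/(6\cdot1600^2)$, set
$$\ell=\log(np/\eta),\qquad \Lambda=K^2\ell\log^2n,\qquad N=\frac{c_0\kappa n}{C_\phi^2\Lambda}.$$
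For $x>0$, define the *sampling term*
$$T_*(x)=x\tau^2,\quad\text{where $\tau$ solves}\quad\sum_{j\le s}(R_j/\tau)^{2/(2r_j^*+1)}=x.$$
Define $T_\circ$ in the same way with $r_j$ in place of $r_j^*$. Both are zero if $s=0$. For identical balls,
$$T_*(x)=sR^2(s/x)^{2r^*}.$$

The estimator $\hat f$ is defined in Section 3. It does not use $s,s_0,r_j,\nu_j,R_j,\kappa$ or $\omega$.

**Theorem 1 (upper bounds).** Assume (D1)–(D3) and $k\le\min(N,c_0\kappa\aleph)$. There are an event $G$, depending only on the design, with $\mathbb P(G)\ge1-3\eta$, and a constant $C=C(r_0,\kappa,\omega)$, such that the following hold for every $f\in\mathcal F$.

(a) We have
$$\mathbb E\big[\|\hat f-f\|^2\mathbf 1_G\big]\le C\big(\Psi+T_*(N)\big).$$
The right side can be replaced by $C\Psi$ if
$$\sum_{j\le s}m_j^{r_j/r_j^*}\le N.\tag{3}$$

(b) Suppose that (3) holds, that $r_j^*\ge1$ and $R_j\ge\varepsilon$ for $j\le s$, and that $C_\phi^2K^2\ell\sum_jm_j^2\le n$. Then, with probability at least $1-5\eta$,
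$$\|\hat f-f\|^2\le C\big(\Psi+\varepsilon^2\log(1/\eta)\big).$$

(c) If $\sup_{l,t}|\phi_l(t)|\le C_\phi$, as for the Fourier basis, a variant of $\hat f$ satisfies (a) with $T_*(N)$ replaced by $T_\circ(N/C)+\sum_{j\le s}R_j^2N^{-2r_j^*}$.

Suppose $\|f\|\le F$ on $\mathcal F$. Projecting $\hat f$ onto the ball of radius $F$ then removes $\mathbf 1_G$, at an additive cost of $12\eta F^2$.

Let $I_0=\{0\}$, $I_h=\{2^{h-1},\dots,2^h-1\}$ for $h\ge1$, and $M_h=|I_h|$. Call the basis *localized* if there is $A\ge1$ such that every $I_h$ contains an index $l$ with $\mathbb P(\phi_l(t)\ne0)\le A2^{-h}$. Compactly supported wavelets are localized when $t$ has a bounded density.

**Theorem 2 (lower bounds).** The following hold with an absolute constant $c>0$.

(a) If (D1) holds, $\xi\sim\mathcal N(0,1)$ and $\min_{j\le k}R_j^2\ge\varepsilon^2\log(ep/k)$, then $\mathcal R\ge c\Psi$.

(b) If $s\le n$, then $\mathcal R\ge cT_\circ(4n)$ for every design and noise law, even when $\sigma=0$.

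(c) If in (b) the basis is localized, then $\mathcal R\ge cT_*(32AnH)$ with $H=\log_2(4An)$. For identical balls one may take $H=1$.

**Corollary 3.** Assume the hypotheses of Theorems 1 and 2(a), and $\eta F^2\le\Psi$.

(i) Under (3), $\mathcal R\asymp\Psi$, and this rate is attained adaptively.

(ii) For a localized basis, whether or not (3) holds,
$$\Psi+(\log n)^{-2\bar r}\,T_*(n)\ \lesssim\ \mathcal R\ \lesssim\ \Psi+\Lambda^{2\bar r}\,T_*(n),\qquad \bar r=\max_jr_j^*.$$
The constants in (ii) also depend on $A$, $C_\phi$ and $\bar r$.

*Proof.* Combine the two theorems. For (ii), use $T_*(yx)\ge y^{-2\bar r}T_*(x)$ for $y\ge1$. This holds because replacing $\tau$ by $\tau y^{-\bar r-1/2}$ multiplies the defining sum by at least $y$. ∎

### What is new

1. **The logarithmic gap is closed.** The extra factors in (1) disappear, and $\log p$ becomes $\log(ep/k)$. This includes $\nu_j<2$, heterogeneous smoothness, and $p$ growing faster than any power of $n$.

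2. **The range is much larger.** In the setting of (1), with $r_j^*\ge2$, we have $m_j^{r_j/r_j^*}\lesssim n^{1/4}$ and $m_j^2\lesssim n^{2/5}$. Since one can take $K\le U$, condition (2) implies (3) and the conditions of Theorem 1(b) for large $n$ and $\eta=p^{-O(1)}$. For Gaussian or Rademacher covariates, (3) allows $k$ of order $n^{3/4}/\Lambda$, instead of $n^{1/4}$. If all $\nu_j\ge2$, it asks only that $n/\Lambda$ dominate the effective dimension $\sum_jm_j$. The restriction $r_j^*\ge2$ becomes $r_j^*>0$.

3. **There is a further phase.** The two-term rate $\Psi$ is not the minimax rate in general, even when it tends to zero. For a single function, $n^{-2r^*}$ is the classical squared error of recovery from point values [NT]. With many covariates, $T_*$ can dominate at every smoothness level.

**Example.** Take Gaussian noise, either design above, $\sigma=R=1$, $s_0=0$, and identical balls. Let $s=\lfloor n^\alpha\rfloor\le p\le n^{O(1)}$ with $0\le\alpha<1$. For the Haar basis, Corollary 3 with $\eta=n^{-2}$ gives
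$$\mathcal R\asymp s\,n^{-\frac{2r}{2r+1}}\quad\text{if }\ \alpha<1-\frac{r}{(2r+1)r^*},\qquad\qquad
\mathcal R=n^{\alpha-2r^*(1-\alpha)+o(1)}\quad\text{otherwise}.$$
Now let $r=\nu=1$ and $1/2<\alpha<2/3$. The Haar risk is $n^{2\alpha-1+o(1)}\to\infty$. For the same coefficient balls in the Fourier basis, Theorems 1(c) and 2(a) give $\mathcal R\asymp n^{\alpha-2/3}\to0$. So even consistency depends on the basis.

**Limitations.** We do not determine the logarithms in the sampling term. Also, our estimator uses the design parameters $K$ and $\aleph$, which the block Lasso of [KP] does not. In [KP], $\aleph=k(1+\log n)$, and their condition (A6) plays the role of $k\le c_0\kappa\aleph$.

## 3. The estimator

Let $L$ be the largest power of two not exceeding $n/(C_\phi^2K^2\ell)$. Since $N\ge1$, we have $3N\le L\le n$.

For $a\in\mathbb R^{p\times L}$, let $f_a$ have components $\sum_{l<L}a_{jl}\phi_l$. Write $a_j$ for the $j$th row and $a_{j,I}$ for its restriction to $I$. Let $X_i=(W_{ij}\phi_l(t_i))_{j,l}$ and $(Xa)_i=\langle X_i,a\rangle$. Define $X_i^\circ$ in the same way from $W_i^\circ$.

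For a vector $v$ with $M$ entries, which may themselves be Euclidean vectors, let $v_{(1)}\ge\dots\ge v_{(M)}$ be their ordered norms. The Slope norm is
$$|v|_*=\sum_{i\le M}\lambda_iv_{(i)},\qquad\lambda_i=\sqrt{\log(eM/i)}.$$
Our first penalty applies it across covariates, and also within each level of each covariate:
$$\operatorname{pen}(a)=|(a_1,\dots,a_p)|_*+\sum_{j,h}|a_{j,I_h}|_* .$$

The second penalty controls directions that the sample sees poorly. Partition $\{0,\dots,L-1\}$ into the blocks $B=I_h$, with weights $w_B=C_\phi2^{h/2}$. For the variant in Theorem 1(c), use singleton blocks with $w_B=C_\phi$. In both cases $\sum_{l\in B}\phi_l^2\le w_B^2$. Set
$$Q(a)=\sum_{j,B}w_B|a_{j,B}|,\qquad q(a)=\sqrt{\frac\Lambda n}\,Q(a)+\frac1{\sqrt\aleph}\sum_j|a_j|,\qquad\|a\|_\dagger=\|Xa\|_n+q(a).$$

For $\delta$ in the grid $\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}$, let $\hat a_\delta$ be the minimizer of least Euclidean norm of the convex function
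$$\|Y-Xa\|_n^2+128\,\varepsilon\operatorname{pen}(a)+\delta\,q(a).\tag{4}$$
Following Lepski's principle, let $\hat\delta$ be the smallest grid point $\delta$ such that
$$\|\hat a_\delta-\hat a_{\delta'}\|_\dagger\le12\delta'\quad\text{for all grid points }\delta'\ge\delta .$$
Put $\hat f=f_{\hat a_{\hat\delta}}$.

Because $q$ is a norm, $\hat a_\delta=0$ for all large $\delta$, so the rule is well defined. If all $|W_{ij}|\le K$, then $|\langle X_i,a\rangle|\le KQ(a)$, and $\hat a_\delta=0$ once $\delta\ge2\sqrt n\|Y\|_n$. Only $O(\log(2+n\|Y\|_n/\sigma))$ convex programs are then needed.

Let $\psi(d,M)=d\log(eM/d)$, with $\psi(0,M)=0$. It is increasing in $d\in[0,M]$. Let $k(a)$ count the nonzero rows of $a$, and let $|\cdot|_0$ count nonzero entries. Define
$$D(a)=1+\psi(k(a),p)+\sum_{j,h}\psi(|a_{j,I_h}|_0,M_h),\qquad w(a)=\sum_{j,B:\ a_{j,B}\ne0}w_B^2.$$
Call $a$ *admissible* if $w(a)\le6C_\phi^2N$ and $k(a)\le c_0\kappa\aleph$.

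**Theorem 4 (oracle inequality).** Assume (D1)–(D3) and $N\ge1$. There are a design event $G$ with $\mathbb P(G)\ge1-3\eta$ and a random variable $\zeta\ge0$ with the following properties on $G$. First, $\mathbb E[e^{\zeta^2/256}\mid\text{design}]\le2$. Second, for every $f$ and every admissible $a$,
$$\|\hat f-f_a\|^2\le\frac C\kappa\Big(\|b\|_n^2+\varepsilon^2\zeta^2+\frac{\varepsilon^2D(a)}\kappa\Big),\qquad b_i=W_i^\top(f-f_a)(t_i),$$
where $C$ is absolute.

The factor $\Lambda$ enters only through admissibility, and not through the error bound. This is why no logarithm is lost in $\Psi$.

## 4. Proof of the oracle inequality

### 4.1 The design

The next lemma combines Maurey's sampling argument with the PAC-Bayes proof of margin bounds. See [SST, O] for related inequalities.

**Lemma 5.** There is a design event $G$ of probability at least $1-3\eta$ on which

(i) $\big\|n^{-1}\sum_iW_{ij}^2\phi(t_i)\phi(t_i)^\top\big\|_{\rm op}\le4$ for every $j$, where $\phi=(\phi_l)_{l<L}$;

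(ii) $\sqrt\kappa\,|u|\le100\|u\|_\dagger$ for every $u\in\mathbb R^{p\times L}$.

*Proof.* With probability at least $1-\eta$, $W_i=W_i^\circ$ for all $i$. It therefore suffices to prove each assertion for the truncated design, with failure probability $\eta$.

(i) The summands, including the factor $1/n$, are independent and positive semidefinite, with norm at most $K^2C_\phi^2L/n\le1/\ell$. The mean of their sum has norm at most one. The matrix Chernoff inequality [T, Theorem 1.1] bounds the failure probability for each $j$ by $L(e/4)^{4\ell}\le Le^{-\ell}\le\eta/p$.

(ii) *Step 1: a random approximation.* Let $V=X_1^\circ/K$, so that $|V_{j,B}|\le w_B$. Write $P$ for its law and $P_n$ for the empirical law of the $X_i^\circ/K$.

Fix $u$ with $Q(u)=1$. Draw $(j,B)$ with probability $w_B|u_{j,B}|$, and then draw $y\sim\mathcal N(u_{j,B}/|u_{j,B}|,I)$. Call this joint law $\mu_u$. Let $Z$ equal $y/w_B$ on the block $(j,B)$ and zero elsewhere. Then $\mathbb EZ=u$.

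Let $\mu_0$ draw $(j,B)$ uniformly and $y\sim\mathcal N(0,I)$. There are at most $pn$ blocks, so
$$\mathrm{KL}(\mu_u,\mu_0)\le\log(pn)+\tfrac12\le2\ell .$$

For fixed $V$, the variable $\langle V,Z\rangle$ is a variable in $[-1,1]$ plus a conditionally centered Gaussian of variance at most one. By Hoeffding's lemma, $\mathbb Ee^{x\langle V,Z-u\rangle}\le e^{x^2}$.

Let $\Theta=\{2^{-i}:0\le i\le\lceil\frac12\log_2n\rceil\}$, so that $|\Theta|\le\min(n,3\log n)$. For $\theta\in\Theta$, let $\bar Z$ be the average of $d=\lceil4\theta^{-2}\log n\rceil\le5\theta^{-2}\log n$ independent copies of $Z$. For every $V$,
$$\mu_u^{\otimes d}\big(|\langle V,\bar Z-u\rangle|>\theta\big)\le2e^{-d\theta^2/4}\le2/n.\tag{5}$$

*Step 2: a uniform comparison of tails.* Put $\chi=\mathbf 1\{|\langle V,\bar Z\rangle|>2\theta\}$. For fixed $\bar Z$ we have $Pe^{-\chi}\le e^{-P\chi/2}$, so $\exp(nP\chi/2-nP_n\chi)$ has expectation at most one. By Markov's inequality, with probability at least $1-\eta$ its $\mu_0^{\otimes d}$-integral is at most $|\Theta|/\eta\le e^\ell$ for every $\theta\in\Theta$.

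On that event apply the entropy inequality $\int g\,d\mu\le\mathrm{KL}(\mu,\mu')+\log\int e^g\,d\mu'$. It gives, simultaneously for all $u$ with $Q(u)=1$,
$$\int P\chi\,d\mu_u^{\otimes d}\le2\int P_n\chi\,d\mu_u^{\otimes d}+\frac{6d\ell}n .$$
Write $x=|\langle V,u\rangle|\le1$. Using (5) on both sides yields
$$P(x>3\theta)\le2P_n(x>\theta)+\frac{60\,\ell\log n}{n\theta^2}.$$

For $x\in[0,1]$,
$$x^2\le\frac9n+36\sum_{\theta\in\Theta}\theta^2\mathbf 1\{x>3\theta\},\qquad\sum_{\theta\in\Theta}\theta^2\mathbf 1\{x>\theta\}\le\frac43x^2.$$
Summing over $\theta$ and using homogeneity, we obtain for all $u$
$$\mathcal A(u):=\mathbb E\langle X_1^\circ,u\rangle^2\le96\|X^\circ u\|_n^2+6500\,\frac\Lambda nQ(u)^2.\tag{6}$$

*Step 3: the population form.* With $S=\sum_j|u_j|$, we claim that
$$\kappa|u|^2\le\mathcal A(u)+S^2/\aleph.\tag{7}$$
For $\aleph=\infty$ this is (D3). Otherwise, choose $j$ with probability $|u_j|/S$, and let $U'$ have $Su_j/|u_j|$ in row $j$ and zeros elsewhere. The average $\bar U$ of $\aleph$ independent copies has mean $u$ and at most $\aleph$ nonzero rows. By (D3) and (D1),
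$$\kappa|u|^2\le\kappa\,\mathbb E|\bar U|^2\le\mathbb E\mathcal A(\bar U)\le\mathcal A(u)+\mathbb E\mathcal A(U')/\aleph\le\mathcal A(u)+S^2/\aleph .$$
Inequalities (6) and (7) imply (ii). ∎

### 4.2 Two facts about the Slope norm

**Lemma 6.** (a) For $z,v\in\mathbb R^M$,
$$\langle z,v\rangle\le2|v|_*+\mathcal E(z)|v|,\qquad\mathcal E(z)^2=\max_{S\subseteq\{1,\dots,M\}}\big(|z_S|^2-4\psi(|S|,M)\big).$$

(b) If $a$ has $d$ nonzero entries out of $M$ (scalar or vector entries), then
$$|u|_*+|a|_*-|a+u|_*\le2\sqrt{2\psi(d,M)}\,|u|.$$

*Proof.* (a) By rearrangement and Cauchy–Schwarz, it suffices to show $\sum_i(z_{(i)}-2\lambda_i)_+^2\le\mathcal E(z)^2$. Let $d$ be the last index with $z_{(d)}>2\lambda_d$; if there is none, the claim is trivial. For $i\le d$,
$$(z_{(i)}-2\lambda_i)_+^2\le(z_{(i)}-2\lambda_d)^2\le z_{(i)}^2-4\lambda_d^2.$$
Sum over $i\le d$ and use $d\lambda_d^2=\psi(d,M)$.

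(b) This is the argument of [BLT]. The Slope norm is a maximum over assignments of weights to entries. Assign $\lambda_1,\dots,\lambda_d$ to the support of $a$ in decreasing order of $|a_i|$. Assign the other weights to the remaining entries in decreasing order of $|u_i|$. This gives
$$|a+u|_*\ge|a|_*-\sum_{i\le d}\lambda_iu_{(i)}+\sum_{i>d}\lambda_iu_{(i)}.$$
Conclude by Cauchy–Schwarz and $\sum_{i\le d}\lambda_i^2=d\log(eM)-\log d!\le2\psi(d,M)$. ∎

Applying (b) to each term of the penalty, and then Cauchy–Schwarz, gives
$$\operatorname{pen}(u)+\operatorname{pen}(a)-\operatorname{pen}(a+u)\le4\sqrt{D(a)}\,|u|.\tag{8}$$

### 4.3 The noise

The passage below from a median bound to a deviation bound, and from Gaussian to sub-Gaussian noise, follows the strategy of [BLT].

**Lemma 7.** Fix a design satisfying Lemma 5(i). There is $\zeta=\zeta(\xi)\ge0$ with $\mathbb Ee^{\zeta^2/256}\le2$ such that, for all $u$,
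$$\frac\sigma n\langle\xi,Xu\rangle\le64\,\varepsilon\operatorname{pen}(u)+\varepsilon\zeta\|Xu\|_n.$$

*Proof. Gaussian noise.* Let $g\sim\mathcal N(0,I_n)$ and $z=X^\top g/(4\sqrt n)$. Each row $z_j$ is Gaussian with covariance at most $I/4$. Hence $\mathbb Ee^{|z_{j,S}|^2}\le2^{|S|/2}$ for every $S\subseteq\{0,\dots,L-1\}$.

Put $\rho_j^2=\sum_h\mathcal E(z_{j,I_h})^2$. This is a single maximum over such sets $S$. Bounding the maximum of the exponentials by their sum,
$$\mathbb Ee^{\rho_j^2}\le\prod_h\Big(1+\sum_{d=1}^{M_h}\binom{M_h}d2^{d/2}e^{-4\psi(d,M_h)}\Big)\le\prod_h\Big(1+\frac1{e(e-1)M_h}\Big)\le2.$$
Here we used $\binom Md2^{d/2}\le e^{2\psi(d,M)}$, $2\psi(d,M)\ge d+\log(eM)$ and $\sum_hM_h^{-1}\le3$.

With probability at least $1/2$, therefore, $\sum_je^{\rho_j^2}\le4p$. On that event $\rho_{(i)}^2\le\log(4p/i)\le4\log(ep/i)$ for every $i$. Lemma 6(a) then gives
$$\langle z,u\rangle\le2\sum_{j,h}|u_{j,I_h}|_*+\sum_j\rho_j|u_j|\le2\operatorname{pen}(u).$$
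So the closed convex set
$$\mathcal K=\{y\in\mathbb R^n:\ \langle y,Xu\rangle\le8\sqrt n\operatorname{pen}(u)\text{ for all }u\}$$
has Gaussian measure at least $1/2$. Gaussian isoperimetry gives $\mathbb P(\operatorname{dist}(g,\mathcal K)>x)\le e^{-x^2/2}$, and hence
$$\mathbb E\exp\big(\operatorname{dist}(g,\mathcal K)^2/4\big)\le2.\tag{9}$$

*Comparison.* We claim that $\mathbb E\Phi(\xi)\le\mathbb E\Phi(8g)$ for every nonnegative convex $\Phi$ on $\mathbb R^n$. Let $\xi'$ be an independent copy of $\xi$. By Jensen's inequality, $\mathbb E\Phi(\xi)\le\mathbb E\Phi(\xi-\xi')$. For $y\ge0$,
$$\mathbb P\big(|\xi_i-\xi_i'|>3(1+y)\big)\le2e^{-9(1+y)^2/4}\le\sqrt{2/\pi}\,e^{-(1+y)^2/2}\le\mathbb P(|g_i|>y).$$
Thus $|\xi_i-\xi_i'|$ is stochastically dominated by $3(1+|g_i|)$.

Let $\varsigma_i=\operatorname{sign}g_i$. The function $x\mapsto\mathbb E\Phi((\varsigma_ix_i)_i)$ is even and convex in each coordinate, so it is nondecreasing in each $x_i\ge0$. Consequently
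$$\mathbb E\Phi(\xi-\xi')\le\mathbb E\Phi(3\varsigma+3g)\le\tfrac12\mathbb E\Phi(6\varsigma)+\tfrac12\mathbb E\Phi(6g)\le\mathbb E\Phi(8g).$$
The last step uses $\varsigma=\sqrt{\pi/2}\,\mathbb E[g\mid\varsigma]$ and $6\sqrt{\pi/2}<8$.

*Conclusion.* Take $\zeta=\operatorname{dist}(\xi,8\mathcal K)$. The comparison, applied to $\Phi=\exp(\operatorname{dist}(\cdot,8\mathcal K)^2/256)$, and (9) give the moment bound. Writing $\xi$ as its projection onto $8\mathcal K$ plus a vector of length $\zeta$ gives the inequality. ∎

### 4.4 Proof of Theorem 4

Work on $G$ and fix an admissible $a$. The triangle inequality on its nonzero blocks and rows gives
$$q(u)+q(a)-q(a+u)\le2\gamma|u|,\qquad\gamma=\sqrt{\frac{\Lambda w(a)}n}+\sqrt{\frac{k(a)}\aleph}\le\frac{\sqrt\kappa}{800}.\tag{10}$$
Define
$$\delta_*=\max\Big(\|b\|_n+\varepsilon\zeta,\ \ 204800\,\varepsilon\sqrt{D(a)/\kappa}\Big)\ge\varepsilon.$$

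Let $\delta\ge\delta_*$ be a grid point. Put $u=\hat a_\delta-a$, $x=\|Xu\|_n$ and $y=q(u)$. Compare the values of (4) at $\hat a_\delta$ and at $a$, using $Y=Xa+b+\sigma\xi$. Lemma 7, (8) and (10) give
$$x^2+\delta y\le2(\|b\|_n+\varepsilon\zeta)\,x+\big(512\,\varepsilon\sqrt{D(a)}+2\delta\gamma\big)|u|.$$
By Lemma 5(ii), the right side is at most $2\delta x+\delta(x+y)/2$. Thus $x^2+\delta y/2\le5\delta x/2$. This forces $x\le5\delta/2$ and $y\le25\delta/8$, so
$$\|\hat a_\delta-a\|_\dagger\le6\delta\qquad\text{for every grid point }\delta\ge\delta_*.\tag{11}$$

Let $\bar\delta\le2\delta_*$ be the smallest such grid point. By (11) it passes the selection test, so $\hat\delta\le\bar\delta$. Therefore
$$\|\hat a_{\hat\delta}-a\|_\dagger\le12\bar\delta+6\bar\delta\le36\delta_*.$$
Lemma 5(ii) and Parseval's identity finish the proof. ∎

## 5. Proof of Theorem 1

We use a levelwise approximation of Birgé–Massart type [BM].

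**Lemma 8.** Let $\sum_la_l\phi_l\in\mathcal B(r,\nu,R)$ with $r^*\ge r_0$. There is $C_*=C_*(r_0)$ such that, for all $h\ge0$,
$$|a_{I_h}|\le RM_h^{-r^*},\qquad\sum_{l\ge2^h}a_l^2\le C_*R^22^{-2hr^*}.\tag{12}$$
Moreover, for $\tau>0$ and $m=(R/\tau)^{2/(2r+1)}$, there is a set $S$ that contains every level with $M_h\le m$ and satisfies
$$\sum_{l\notin S}a_l^2\le C_*\tau^2m,\qquad|S|\le\sum_h\psi(|S\cap I_h|,M_h)\le C_*m.$$

*Proof.* The definition of the ball gives $|a_{I_h}|_\nu\le RM_h^{-r'}$, and we use only this bound. If $\nu>2$, Hölder's inequality gives the same bound with $(\nu,r')$ replaced by $(2,r)$. We may thus assume $\nu\le2$ and $r'=r^*$. Then (12) follows.

If $m<1$, take $S=\emptyset$ and note that $R^2=\tau^2m^{2r+1}\le\tau^2m$.

If $m\ge1$, keep all levels with $M_h\le m$. They contribute at most $3m$ to the sum of the $\psi$ terms. On a level with $M_h=mx$ and $x>1$, keep the $d=\lfloor mx^{-r_0}\rfloor$ largest coefficients. Each remaining coefficient has modulus at most $(d+1)^{-1/\nu}|a_{I_h}|_\nu$. Their squares therefore sum to at most
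$$(d+1)^{1-2/\nu}R^2M_h^{-2r'}\le\tau^2m\,x^{r_0(2/\nu-1)-2r'}\le\tau^2m\,x^{-r_0}.$$
Also $\psi(d,M_h)\le mx^{-r_0}\log(ex^{1+r_0})$. Both bounds are summable, since $x$ doubles from one level to the next. ∎

**Part (a).** Take any numbers $N_j>0$ with $\sum_{j\le s}N_j\le N$. Let $\bar N_j$ be the smallest power of two that is at least $\max(N_j,1)$. Then $\bar N_j\le2N_j+1\le L$.

Construct $a$ from the coefficients of $f$. Keep the $s_0$ constants. For $j\le s$, keep the coefficients with $l<\bar N_j$ that lie in the set given by Lemma 8 with $\tau=\varepsilon$. Then $k(a)\le k$ and
$$w(a)\le2C_\phi^2\Big(s_0+\sum_j\bar N_j\Big)\le6C_\phi^2N,$$
so $a$ is admissible. Lemma 8 gives
$$\varepsilon^2D(a)\le C\Psi,\qquad\|f-f_a\|^2\le C\Big(\Psi+\sum_jR_j^2N_j^{-2r_j^*}\Big).$$
By (D1), $\mathbb E\|b\|_n^2\le\omega\|f-f_a\|^2$. Theorem 4 therefore yields
$$\mathbb E\big[\|\hat f-f\|^2\mathbf 1_G\big]\le C\Big(\Psi+\sum_jR_j^2N_j^{-2r_j^*}\Big).$$

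Choose $N_j=(R_j/\tau)^{2/(2r_j^*+1)}$, with $\tau$ from the definition of $T_*(N)$. The last sum then equals $\tau^2\sum_jN_j=T_*(N)$. Under (3), choose instead $N_j=m_j^{r_j/r_j^*}$. The sum then equals $\varepsilon^2\sum_jm_j\le\Psi$.

**Part (b).** Use the second choice of $N_j$, so that $N_j\ge m_j\ge1$. The $j$th active component of $f-f_a$ involves only levels with $M_h\ge m_j$. By (12) and $r_j^*\ge\max(1,r_j-\frac12)$, its supremum norm is at most
$$\sum_{h:\,M_h\ge m_j}C_\phi2^{h/2}R_jM_h^{-r_j^*}\le CC_\phi R_jm_j^{1/2-r_j^*}\le CC_\phi\,\varepsilon\,m_j^{3/2}.$$
By Cauchy–Schwarz, the independent variables $(W_i^{\circ\top}(f-f_a)(t_i))^2$ are thus bounded by $CC_\phi^2K^2\Psi\sum_jm_j^2\le Cn\Psi/\ell$. Their means are at most $C\Psi$.

By the scalar Chernoff bound, their average is at most $C\Psi$ with probability at least $1-\eta$. On $G$ this average equals $\|b\|_n^2$. Also $\mathbb P(G,\ \zeta^2>256\log(2/\eta))\le\eta$. Apply Theorem 4.

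**Part (c).** With singleton blocks, $w(a)=C_\phi^2|a|_0$. The case $s=0$ is immediate. Otherwise let $\tau'$ solve $\sum_jm_j(\tau')=N/C_*$, and put $\tau=\max(\varepsilon,\tau')$.

Keep the constants, and keep the coefficients with $l<L$ selected by Lemma 8 at this $\tau$. Then $|a|_0\le N+k\le2N$, so $a$ is admissible. Moreover $\varepsilon^2D(a)\le C\Psi$ and
$$\|f-f_a\|^2\le C\Big(\tau^2\sum_jm_j(\tau)+\sum_jR_j^2L^{-2r_j^*}\Big).$$
Finally, $\tau^2\sum_jm_j(\tau)\le\Psi+T_\circ(N/C_*)$ and $L\ge N$. Conclude as in (a). ∎

## 6. Proof of Theorem 2

Let $\Pi_\beta$ be the law with density $\beta^{-1}\cos^2(\pi x/(2\beta))$ on $[-\beta,\beta]$. Its Fisher information is $\pi^2/\beta^2$.

The *dense prior at level $\tau$* draws the first $\lfloor m_j(\tau)\rfloor$ coefficients of $f_j$, for $j\le s$, independently from $\Pi_\tau$. All other coefficients are zero. This prior is supported on $\mathcal F$, because
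$$\sum_{l<\lfloor m_j(\tau)\rfloor}\tau^{\nu_j}(l+1)^{\nu_jr_j'}\le\tau^{\nu_j}m_j(\tau)^{1+\nu_jr_j'}=R_j^{\nu_j}.$$

**Part (a).** The arguments for this part are standard. Use the dense prior at level $\varepsilon$. By (D1), the Fisher information of the sample for one coefficient, given the others, is at most $\varepsilon^{-2}$. The van Trees inequality [GL] bounds its Bayes risk below by $(\varepsilon^{-2}+\pi^2\varepsilon^{-2})^{-1}$. Since $m_j\ge1$, this gives $\mathcal R\ge c\varepsilon^2\sum_jm_j$.

Next take $k$ disjoint groups of $d=\lfloor p/k\rfloor$ covariates, and let $\beta^2=\varepsilon^2\log(ep/k)/4$. Independently in each group, choose one covariate uniformly. Give it a constant coefficient drawn uniformly from $\{\pm\beta,\pm\beta/2\}$. This prior is supported on $\mathcal F$.

Each group has $4d$ hypotheses, at mutual distance at least $\beta/2$. Given the other groups, the mutual information between its hypothesis and the data is at most
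$$\frac{\beta^2}{2\varepsilon^2}=\frac18\log\frac{ep}k\le\frac14\log(4d).$$
Fano's inequality gives an error probability of at least $1/4$. Each group therefore contributes at least $\beta^2/64$ to the Bayes risk. Together with the first bound, this proves (a).

For the remaining parts we need a noiseless form of the van Trees inequality.

**Lemma 9.** Let $\theta\sim\Pi_\beta^{\otimes d}$, and let $\Gamma$ be a fixed matrix with $d$ columns. Every measurable function $\hat\theta$ of $\Gamma\theta$ satisfies
$$\mathbb E|\hat\theta-\theta|^2\ge(d-\operatorname{rank}\Gamma)\,\beta^2/\pi^2.$$

*Proof.* By projection, we may assume $\hat\theta\in[-\beta,\beta]^d$. The density $\varrho$ of $\theta$ is $C^1$ on $\mathbb R^d$ with compact support. For a unit vector $v\in\ker\Gamma$, the function $\hat\theta$ is constant on lines parallel to $v$. Integration by parts along these lines gives
$$\int\langle v,\hat\theta-\theta\rangle\,\partial_v\varrho=1.$$
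Since $\int(\partial_v\varrho)^2/\varrho=\pi^2/\beta^2$, Cauchy–Schwarz gives $\mathbb E\langle v,\hat\theta-\theta\rangle^2\ge\beta^2/\pi^2$. Sum over an orthonormal basis of $\ker\Gamma$. ∎

We apply this lemma conditionally on the design and the noise vector. We may assume $s\ge1$.

**Part (b).** Choose $\tau$ with $\sum_jm_j(\tau)=4n$. The dense prior has at least $4n-s\ge3n$ coordinates. The data depend on them through a matrix of rank at most $n$. Lemma 9 gives
$$\mathcal R\ge2n\tau^2/\pi^2=T_\circ(4n)/(2\pi^2).$$

**Part (c).** Put $N'=32AnH$. Choose $\tau$ so that the numbers $x_j=(R_j/\tau)^{2/(2r_j^*+1)}$ sum to $N'$. Thus $T_*(N')=N'\tau^2$.

Suppose first that $\sum_{j:\,\nu_j\ge2}x_j\ge N'/2$. For these indices $x_j=m_j(\tau)$, so the argument of (b) gives
$$\mathcal R\ge(N'/2-2n)\tau^2/\pi^2\ge T_*(N')/(4\pi^2).$$

Otherwise, for $h\ge0$ let $J_h=\{j\le s:\ \nu_j<2,\ 2^h\le x_j<2^{h+1}\}$. The indices with $x_j<1$ contribute at most $n$ to $\sum_jx_j$, so
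$$\sum_h2^h|J_h|\ge N'/4-n/2.$$
Call $h$ *heavy* if $2^h|J_h|\ge2An$. A nonempty level that is not heavy has $2^h<2An$, so there are at most $\log_2(4An)$ such levels. For identical balls there is at most one nonempty level. In either case these levels contribute at most $2AnH=N'/16$. Hence
$$\sum_{h\text{ heavy}}2^h|J_h|\ge N'/8.$$

For each heavy $h$, pick $l_h\in I_h$ with $\mathbb P(\phi_{l_h}(t)\ne0)\le A2^{-h}$. Give all components in $J_h$ a spike at this same location:
$$f_j=\theta_j\phi_{l_h},\qquad\theta_j\sim\Pi_{\tau2^{h/2}}\ \text{ independently},\qquad j\in J_h.$$
Set all other components to zero. This prior is supported on $\mathcal F$, since $r_j'=r_j^*$ and
$$|\theta_j|(l_h+1)^{r_j'}\le\tau2^{h(r_j^*+1/2)}\le\tau x_j^{r_j^*+1/2}=R_j.$$

Fix a heavy $h$, and condition also on the coefficients outside $J_h$. The data depend on $(\theta_j)_{j\in J_h}$ through the matrix $(W_{ij}\phi_{l_h}(t_i))_{i,j}$. Its rank is at most the number of $i$ with $\phi_{l_h}(t_i)\ne0$. The expectation of that number is at most $An2^{-h}\le|J_h|/2$.

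By Lemma 9, the components in $J_h$ contribute at least $\tau^22^h|J_h|/(2\pi^2)$ to the Bayes risk. Summing over heavy levels gives $\mathcal R\ge T_*(N')/(16\pi^2)$. ∎
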